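\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{bbm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conclusion}[theorem]{Conclusion}

\newcommand{\one}{\mathbbm 1}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\Id}{Id}

\title{Commutators of spectral projections of spin operators:\\
a finite dimensional proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Shabtai's theorem that the commutator of the
positive spectral projections of two orthogonal spin operators has norm
tending to $\frac12$ as the dimension $n$ grows. The proof uses finite
dimensional linear algebra and the divergence of the harmonic series. For
$n\equiv 2 \pmod 4$, a two-term recursion produces vectors on which the value
$\frac12$ is attained. Every other dimension is reduced to this case by adding
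a spin of size at most $\frac32$. The argument also shows that the error is
$O(1/\ln n)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Write $V_n$ for the irreducible unitary representation of $SU(2)$ of dimension
$n$, and $J_x,J_y,J_z$ for its self-adjoint generators, normalized by
$[J_x,J_y]=iJ_z$ and the cyclic permutations of this relation. We study
\begin{equation*}
C_n=\left[\one_{(0,\infty)}(J_x),\ \one_{(0,\infty)}(J_z)\right].
\end{equation*}
Our purpose is to give an elementary proof of the two main results of
\cite{shabtai1}, with an error bound added to the second.

\begin{theorem}[L. Polterovich]\label{exact}
If $n\equiv 2\pmod 4$, then $\Vert C_n\Vert_{\op}=\frac12$.
\end{theorem}

\begin{theorem}[O. Shabtai]\label{main}
$\lim_{n\to\infty}\Vert C_n\Vert_{\op}=\frac12$.
\end{theorem}

More precisely, we will show that for every $n\ge2$,
\begin{equation}\label{rate}
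0\le \frac12-\Vert C_n\Vert_{\op}\le\frac{32}{\ln n}.
\end{equation}
The first inequality holds for any two orthogonal projections (\cite{li}). The
question of the rate of convergence was left open in \cite{shabtai1}.

\subsection{Earlier proofs and related results}

The original proof of Theorem \ref{main} expresses the matrix elements of
$C_n$ as singular integrals of Wigner d-functions. It finds their limits using
the Bessel asymptotics of Jacobi polynomials, and then applies Power's theorem
on the essential spectrum of Hankel operators. The result was extended to
arbitrary polynomials in the two projections in \cite{shabtai2}.

A more conceptual and much more general approach appears in \cite{shabtai3}.
There, the quantum spaces are embedded in $L^2$ of a torus, the spectral
projections are studied through strong limits, and the problem is reduced to
the spectrum of a self-adjoint Toeplitz operator. For spin operators this
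route can be shortened, because the strong convergence of $J_x/n$ is visible
from its matrix. One must still pass to an infinite dimensional limit, carry a
discontinuous function through that limit, and compute the norm of the
limiting operator. None of these steps occurs below.

Our main tool is the operator
\begin{equation*}
T=J_xJ_z+J_zJ_x,
\end{equation*}
which commutes with both projections when $n$ is even. This is a known
phenomenon. The operator $T$ is a case of the commuting tridiagonal matrices
of discrete time and band limiting, found for Krawtchouk polynomials by
Perlstadt (\cite{perlstadt}) and constructed algebraically by Perline
(\cite{perline}); see also \cite{gvz} and Sections 5 and 7.1 of \cite{cnv}. Up
to a rotation and a scalar, $T$ is also the two-axis countertwisting
Hamiltonian, whose symmetries and zero eigenvalue are discussed in
\cite{bhattacharya}. Polterovich's proof of Theorem \ref{exact} is described
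in \cite{shabtai1} as a symmetry argument, and our parity argument is in that
spirit. What we add is the observation that the kernel of $T$ is spread out
enough for Theorem \ref{exact} to carry over, approximately, to all
neighboring dimensions. No result from the works just mentioned is used in the
proof.

\subsection{Outline of the proof of Theorem \ref{main}}

We replace the two projections by the corresponding reflections. By the
parallelogram law, it is enough to find a vector on which these reflections
nearly anticommute.

In dimension $N\equiv2\pmod4$, they anticommute exactly on $\ker T$. Moreover,
vectors in $\ker T$ have only a fraction $O(1/\ln N)$ of their mass on
eigenvalues of $J_x$ or $J_z$ close to $0$. Both facts are read off from an
explicit basis of $\ker T$ in Section \ref{kernelsection}.

For any $n$, such a $V_N$ is contained in $V_n\otimes V_d$ for some $d\le4$.
The second factor shifts the eigenvalues of the spin operators by at most
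$\frac32$, so it changes only the signs of eigenvalues close to $0$. Hence it
hardly affects the action of the reflections on $\ker T$. This step is carried
out in Section \ref{mainsection}.

\section{Preliminaries on spin operators}

We need three textbook facts (see, e.g., \cite{bl}). Put $j=\frac12(n-1)$.

\begin{enumerate}
\item[(a)] $V_n$ has an orthonormal basis $e_{-j},e_{-j+1},\dots,e_j$ such that
\begin{equation}\label{matrix}
J_ze_m=me_m,\qquad
2J_xe_m=c_{m+\frac12}\,e_{m+1}+c_{m-\frac12}\,e_{m-1},
\end{equation}
where $c_p=\sqrt{n^2/4-p^2}$. Note that $c_{\pm n/2}=0$.

\item[(b)] There is a unitary operator $R$ on $V_n$ with $RJ_xR^{-1}=J_z$ and
$RJ_zR^{-1}=J_x$, namely the rotation by $\pi$ about the axis $(1,0,1)$.

\item[(c)] The representation $V_n\otimes V_d$ contains a copy of $V_{n+d-1}$,
generated by the tensor product of the highest weight vectors.
\end{enumerate}

Let $s(t)=1$ for $t>0$ and $s(t)=-1$ for $t\le0$. Then $s(J_x)$ and $s(J_z)$
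are unitary, and
\begin{equation*}
4C_n=[s(J_x),s(J_z)].
\end{equation*}
For unitary operators $X,Z$ and a unit vector $v$, the parallelogram law gives
\begin{equation}\label{parallelogram}
\Vert(XZ-ZX)v\Vert^2+\Vert(XZ+ZX)v\Vert^2=4.
\end{equation}
In particular, $\Vert C_n\Vert_{\op}\le\frac12$ for every $n$.

\section{The proof of Theorem \ref{main}}\label{mainsection}

The following lemma is proved in Section \ref{kernelsection}.

\begin{lemma}\label{kernel}
Let $N\equiv2\pmod4$, and let $K\subset V_N$ be the kernel of $T$. Denote
$X=s(J_x)$, $Z=s(J_z)$ and $\varepsilon=2/\sqrt{\ln N}$. Then
\begin{enumerate}
\item $K$ is nonzero and is invariant under $X$ and $Z$;
\item $(XZ+ZX)v=0$ for every $v\in K$;
\item $\Vert\one_{[-2,2]}(J_a)v\Vert\le\varepsilon\Vert v\Vert$ for every
$v\in K$ and $a\in\{x,z\}$.
\end{enumerate}
\end{lemma}

Theorem \ref{exact} follows at once from the first two items and
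(\ref{parallelogram}).

\begin{proof}[Proof of Theorem \ref{main}]
Given $n\ge2$, choose $d\in\{1,2,3,4\}$ so that $N=n+d-1\equiv2\pmod4$. Let
$J_a$ and $S_a$ be the generators of $V_n$ and $V_d$, so that the generators
of $V_n\otimes V_d$ are $L_a=J_a\otimes\Id+\Id\otimes S_a$. By (c), we may
regard $V_N$ as a subspace of $V_n\otimes V_d$, invariant under the $L_a$ and
having their restrictions as its generators. Thus Lemma \ref{kernel} applies
to $K\subset V_N\subset V_n\otimes V_d$, with $L_a$ in place of $J_a$. We
compare
\begin{equation*}
X=s(L_x),\quad Z=s(L_z)\qquad\text{with}\qquad
X'=s(J_x)\otimes\Id,\quad Z'=s(J_z)\otimes\Id.
\end{equation*}

In a product of eigenbases of $J_x$ and $S_x$, the operator $L_x$ is diagonal
with entries $m+\mu$, where $|\mu|\le\frac32$. In the same basis, $X'-X$ is
diagonal with entries $s(m)-s(m+\mu)$. These have modulus at most $2$, and
they vanish when $|m+\mu|>2$. Hence
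$\Vert(X'-X)w\Vert\le2\Vert\one_{[-2,2]}(L_x)w\Vert$ for every $w$, and
likewise for $Z'-Z$. By item 3 of the lemma,
\begin{equation}\label{close}
\Vert(X'-X)w\Vert\le2\varepsilon\Vert w\Vert,\qquad
\Vert(Z'-Z)w\Vert\le2\varepsilon\Vert w\Vert\qquad(w\in K).
\end{equation}

Fix a unit vector $v\in K$. Since $Zv$ is also a unit vector in $K$,
(\ref{close}) gives
\begin{equation*}
\Vert(X'Z'-XZ)v\Vert\le\Vert X'(Z'-Z)v\Vert+\Vert(X'-X)Zv\Vert\le4\varepsilon.
\end{equation*}
In the same way, $\Vert(Z'X'-ZX)v\Vert\le4\varepsilon$. Since $(XZ+ZX)v=0$, we
obtain $\Vert(X'Z'+Z'X')v\Vert\le8\varepsilon$. Finally,
$[X',Z']=4C_n\otimes\Id$, so (\ref{parallelogram}) yields
$16\Vert C_n\Vert_{\op}^2\ge4-64\varepsilon^2$. As $N\ge n$,
\begin{equation*}
0\le\frac12-\Vert C_n\Vert_{\op}
\le2\left(\frac14-\Vert C_n\Vert_{\op}^2\right)
\le8\varepsilon^2\le\frac{32}{\ln n}.
\end{equation*}
This is (\ref{rate}), and the theorem follows.
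\end{proof}

\section{The kernel of $J_xJ_z+J_zJ_x$}\label{kernelsection}

Throughout this section we work in $V_N$, where $N=4k+2$. The basis vectors
$e_m$ are indexed by $m=\pm\frac12,\pm\frac32,\dots,\pm\left(2k+\frac12\right)$.

\subsection{An explicit basis}

By (\ref{matrix}),
\begin{equation*}
Te_m=t_{m+\frac12}\,e_{m+1}+t_{m-\frac12}\,e_{m-1},\qquad
t_p=p\sqrt{(2k+1)^2-p^2}.
\end{equation*}
Here $t_{-p}=-t_p$, $t_0=t_{2k+1}=0$, and $t_p>0$ for $1\le p\le2k$. Since
$t_0=0$, the equation $Tv=0$ for $v=\sum v_me_m$ splits into a system for
$m>0$ and a system for $m<0$. Writing $b_p=v_{p+1/2}$ in the first case and
$b_p=v_{-p-1/2}$ in the second, both systems read
\begin{equation*}
t_p\,b_{p-1}+t_{p+1}\,b_{p+1}=0,\qquad p=0,1,\dots,2k.
\end{equation*}
The equations with $p=0,2,\dots,2k-2$ say that $b_1=b_3=\dots=b_{2k-1}=0$, and
the equation with $p=2k$ then holds automatically. The equations with $p$ odd
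determine $b_2,b_4,\dots,b_{2k}$ from $b_0$, which is arbitrary.

\begin{conclusion}\label{basis}
The kernel $K$ is spanned by the two orthogonal vectors
\begin{equation*}
u_\pm=\sum_{l=0}^k a_l\,e_{\pm\left(2l+\frac12\right)},\qquad
\text{where}\quad a_0=1,\quad a_l=-\frac{t_{2l-1}}{t_{2l}}\,a_{l-1}.
\end{equation*}
\end{conclusion}

\subsection{Proof of Lemma \ref{kernel}}

\emph{Item 1.} By Conclusion \ref{basis}, $K\ne\{0\}$, and $K$ is invariant
under $Z$ because $Zu_\pm=\pm u_\pm$. The operator $R$ of (b) commutes with
$T$, so $RK=K$. Hence $K$ is also invariant under $X=RZR^{-1}$.

\medskip\noindent
\emph{Item 2.} Define $\Gamma e_m=(-1)^{m-\frac12}e_m$. By (\ref{matrix}),
$\Gamma J_x\Gamma^{-1}=-J_x$. Since $N$ is even, $0$ is not an eigenvalue of
$J_x$, and therefore $\Gamma X\Gamma^{-1}=s(-J_x)=-X$. On the other hand,
$\Gamma u_\pm=\pm u_\pm$, so $\Gamma$ and $Z$ agree on $K$. If $v\in K$, then
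$Xv\in K$ as well, and
\begin{equation*}
ZXv=\Gamma Xv=-X\Gamma v=-XZv.
\end{equation*}

\medskip\noindent
\emph{Item 3.} The ratio $t_p/p$ decreases in $p\ge1$, so for $1\le l\le k$,
\begin{equation*}
\frac{a_l^2}{a_{l-1}^2}\ge\left(\frac{2l-1}{2l}\right)^2>\frac{4l-3}{4l+1}.
\end{equation*}
The last step holds because $(2l-1)^2(4l+1)-(2l)^2(4l-3)=1$. The product of
these inequalities telescopes to $a_l^2\ge\frac1{4l+1}$, hence
\begin{equation*}
\Vert u_\pm\Vert^2\ge\sum_{l=0}^k\frac1{4l+1}
\ge\int_0^{k+1}\frac{dt}{4t+1}\ge\frac{\ln N}4=\varepsilon^{-2}.
\end{equation*}
For $v=\alpha u_++\beta u_-$, we have
$\one_{[-2,2]}(J_z)v=\alpha e_{1/2}+\beta e_{-1/2}$, so
\begin{equation*}
\Vert\one_{[-2,2]}(J_z)v\Vert^2=|\alpha|^2+|\beta|^2
\le\varepsilon^2\Vert v\Vert^2.
\end{equation*}
Conjugating by $R$, which preserves $K$, gives the same bound for $J_x$.\qed

\section{Discussion}

Informally, near the points $\pm(0,1,0)$ of the sphere, $J_x$ and $J_z$
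resemble position and momentum, and $T$ resembles the generator of dilations.
The vectors $u_\pm$ are discrete counterparts of the dilation invariant
functions $|t|^{-1/2}\one_{(0,\infty)}(\pm t)$. The failure of these functions
to be square integrable is the source of the logarithm in (\ref{rate}).

We have not tried to optimize (\ref{rate}), and we do not claim that its order
is sharp. The argument does not address the finer behavior modulo $4$
conjectured in \cite{shabtai1}. It also uses the fact that both spectra are
cut at $0$, which is what makes the diagonal of $T$ vanish. For other spectral
intervals and other observables, we refer to
\cite{shabtai1, shabtai2, shabtai3}.

\end{document}
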